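\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Rad}{Rad}

\title[IRSs inherit $C^*$-simplicity]{A short proof that invariant random
subgroups inherit $C^*$-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amrutam and Kalantar proved that an invariant random subgroup of a countable
$C^*$-simple group is almost surely $C^*$-simple. We give a short proof of
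their theorem, based on the fixed point property of amenable groups and on
finite averages of measures on the Furstenberg boundary.
\end{abstract}

\maketitle

\section{Introduction}

One says that a discrete group $\G$ is \emph{$C^*$-simple} when its reduced
$C^*$-algebra $C_r^*(\G)$ has no nonzero proper closed two-sided ideal. Two
characterizations of this property are by now standard. It is equivalent to
freeness of the action of $\G$ on its Furstenberg boundary $\partial_F\G$
\cite{KK,BKKO}, and also to the absence of amenable confined subgroups
\cite{Kennedy}.

Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO} showed that normal
subgroups inherit $C^*$-simplicity. Normal subgroups are the fixed points of
the conjugation action on the compact space $\Sub(\G)$ of all subgroups. In
place of a fixed point one can take a minimal closed invariant set, called a
\emph{uniformly recurrent subgroup} (URS) \cite{GW}, or an invariant Borel
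probability measure, called an \emph{invariant random subgroup} (IRS)
\cite{AGV}.

Following work of Hartman and Kalantar \cite{HK}, Bray and Kennedy \cite{BK}
showed that in any URS of a countable $C^*$-simple group the $C^*$-simple
subgroups are comeager. Amrutam and Kalantar \cite{AK} then settled the case
of IRSs. The purpose of this note is to give a simpler proof of their result.

\begin{thmx}[Amrutam--Kalantar]\label{thm:main}
If $\mu$ is an IRS of a countable discrete $C^*$-simple group $\G$, then
$\mu$-almost every subgroup of $\G$ is $C^*$-simple.
\end{thmx}

The proof in \cite{AK} assigns to each subgroup $H$ its Furstenberg URS, and
through it a compact convex set of measures on a metrizable free boundary.
Most of the work lies in showing that this assignment is Borel, which is done
in iterated spaces of compact sets. A lemma of Bader, Duchesne and L\'ecureux
\cite{BDL} on invariant random convex sets is then applied.

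We use none of these tools. We attach to $H$ a single measure $\nu_H$ on
$\partial_F\G$, namely any point of any minimal $H$-invariant compact convex
set of probability measures. Minimality forces this one measure to detect all
the amenable confined subgroups of $H$ (Lemma~\ref{lem:key}). The choice of
$\nu_H$ need not be measurable or equivariant, because we average only
finitely many of these measures at a time (Proposition~\ref{prop:escape}).
Beyond the two characterizations above and basic facts on amenability, the
proof is self-contained. It bypasses, and does not reprove, the measurability
of the Furstenberg URS established in \cite{AK}.

\section{Preliminaries}

We fix notation and state the two results on $C^*$-simplicity that we use.
From now on $\G$ denotes a countable discrete group.

\subsection{Invariant random subgroups}
The set $\Sub(\G)$ carries the compact metrizable topology induced from
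$\{0,1\}^\G$. Thus $H_n\to H$ means that, for each finite $E\subseteq\G$, we
have $H_n\cap E=H\cap E$ for all large $n$. An IRS is a Borel probability
measure $\mu$ on $\Sub(\G)$ such that $\mu(gBg^{-1})=\mu(B)$ for all $g\in\G$
and all Borel sets $B$.

\subsection{Furstenberg boundaries}
By a \emph{compact $\G$-space} we mean a nonempty compact Hausdorff space $X$
with an action of $\G$ by homeomorphisms. The Radon probability measures on
$X$ form a weak$^*$ compact convex set $\Prob(X)$, on which $\G$ acts by
$(g\nu)(B)=\nu(g^{-1}B)$. If $U\subseteq X$ is open, then $\nu(U)$ is the
supremum of $\int f\,d\nu$ over continuous $f$ with $0\le f\le 1_U$. Hence,
for every real $t$,
\begin{equation}\label{eq:closed}
\{\nu\in\Prob(X):\nu(U)\le t\}\quad\text{is closed and convex.}
\end{equation}

The space $X$ is a \emph{$\G$-boundary} if every nonempty closed
$\G$-invariant subset of $\Prob(X)$ contains all the point masses $\delta_x$,
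$x\in X$. The Furstenberg boundary $\partial_F\G$ is the universal
$\G$-boundary.

\begin{theorem}[{\cite[Theorem~1.5]{KK}, \cite[Theorem~3.1]{BKKO}}]
\label{thm:KK}
The group $\G$ is $C^*$-simple if and only if it acts freely on
$\partial_F\G$.
\end{theorem}

\subsection{Confined subgroups}
A subgroup $K$ of a group $H$ is \emph{confined} in $H$ if there is a finite
set $F\subseteq H\setminus\{e\}$ that meets $hKh^{-1}$ for every $h\in H$.

\begin{theorem}[{\cite[Theorem~1.1]{Kennedy}}]\label{thm:Kennedy}
A discrete group is $C^*$-simple if and only if it has no amenable confined
subgroup.
\end{theorem}

As in \cite{BK}, for a finite set $F\subseteq\G\setminus\{e\}$ we let $\cW_F$
be the set of all $H\in\Sub(\G)$ that contain an amenable subgroup $K$ with
\[
hKh^{-1}\cap F\neq\varnothing\qquad\text{for all }h\in H.
\]
We call such a $K$ a \emph{witness} for $H\in\cW_F$. Note that
$g\cW_Fg^{-1}=\cW_{gFg^{-1}}$ for $g\in\G$. By Theorem~\ref{thm:Kennedy},
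\begin{equation}\label{eq:union}
\{H\in\Sub(\G): H\text{ is not $C^*$-simple}\}=\bigcup_F\cW_F,
\end{equation}
where $F$ runs over the countably many finite subsets of $\G\setminus\{e\}$.
The next observation is \cite[Lemma~2.6]{BK}; we include its proof.

\begin{lemma}\label{lem:closed}
Each $\cW_F$ is closed in $\Sub(\G)$.
\end{lemma}

\begin{proof}
Let $H_n\to H$, where $H_n\in\cW_F$ has witness $K_n$. After passing to a
subsequence, $K_n$ converges to some $K\le H$. Each finitely generated
subgroup of $K$ lies in some $K_n$, so $K$ is amenable. If $h\in H$, then for
large $n$ we have $h\in H_n$ and
$K\cap h^{-1}Fh=K_n\cap h^{-1}Fh\ne\varnothing$. So $K$ is a witness for
$H\in\cW_F$.
\end{proof}

\section{Proof of the main result}

We first construct the measures $\nu_H$. Say that a finite set
$F\subseteq\G\setminus\{e\}$ \emph{displaces} a subset $U$ of a $\G$-space if
$sU\cap U=\varnothing$ for all $s\in F$. The point of the following lemma is
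that $\nu_H$ does not depend on $F$ or $U$.

\begin{lemma}\label{lem:key}
Let $X$ be a compact $\G$-space and let $H\le\G$. There is a measure
$\nu_H\in\Prob(X)$ such that $\nu_H(U)\le\frac12$ whenever $H\in\cW_F$ and
$U\subseteq X$ is an open set displaced by $F$.
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma, there is a minimal nonempty closed convex
$H$-invariant set $C\subseteq\Prob(X)$. Let $\nu_H$ be any point of $C$.

Given $F$ and $U$ as in the statement, put
\[
C'=\{\nu\in C:(h\nu)(U)\le\tfrac12\text{ for all }h\in H\}.
\]
This set is $H$-invariant, and it is closed and convex by \eqref{eq:closed}.
To see that it is nonempty, let $K$ be a witness for $H\in\cW_F$. Being
amenable, $K$ fixes some $\eta\in C$. For each $h\in H$, the measure $h\eta$
is fixed by $hKh^{-1}$, and hence by some $s\in F$. It therefore gives equal
mass to the disjoint sets $U$ and $sU$, so $(h\eta)(U)\le\frac12$. Thus
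$\eta\in C'$. By minimality $C'=C$, and in particular $\nu_H(U)\le\frac12$.
\end{proof}

We now average these measures. Invariance of $\mu$ plays no role in this step.

\begin{prop}\label{prop:escape}
Let $F\subseteq\G\setminus\{e\}$ be finite, and suppose that some point $x$ of
a $\G$-boundary $X$ is moved by every element of $F$. Then every Borel
probability measure $\mu$ on $\Sub(\G)$ satisfies
\[
\inf_{g\in\G}\mu(g\cW_Fg^{-1})=0.
\]
\end{prop}

\begin{proof}
Call the infimum $c$. Since $F$ is finite and $X$ is Hausdorff, $x$ has an
open neighbourhood $U$ displaced by $F$. For $g\in\G$ consider the closed set
\[
D_g=\{\nu\in\Prob(X):\nu(gU)\le 1-\tfrac c2\}.
\]

We claim that $\bigcap_{g\in S}D_g\neq\varnothing$ for every finite
$S\subseteq\G$. By Lemma~\ref{lem:closed}, the sets $g\cW_Fg^{-1}$, $g\in S$,
generate a finite partition of $\Sub(\G)$ into nonempty Borel sets
$P_1,\dots,P_n$. Pick $H_i\in P_i$ and, using Lemma~\ref{lem:key}, set
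\[
\nu=\sum_{i=1}^n\mu(P_i)\,\nu_{H_i}.
\]
Let $g\in S$. The set $g\cW_Fg^{-1}=\cW_{gFg^{-1}}$ is a union of cells $P_i$
of total measure at least $c$. Since $gFg^{-1}$ displaces $gU$, we have
$\nu_{H_i}(gU)\le\frac12$ for each of these cells. Therefore
$\nu(gU)\le1-\frac c2$, which proves the claim.

By compactness, $D=\bigcap_{g\in\G}D_g$ is nonempty. It is also closed and
$\G$-invariant, so it contains $\delta_x$ because $X$ is a boundary. Hence
$1=\delta_x(U)\le1-\frac c2$, and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:KK}, $\G$ acts freely on $\partial_F\G$, so
Proposition~\ref{prop:escape} applies to every finite
$F\subseteq\G\setminus\{e\}$. As $\mu$ is invariant, it gives $\mu(\cW_F)=0$.
By \eqref{eq:union}, the subgroups that are not $C^*$-simple form a countable
union of null sets.
\end{proof}

\begin{remark}
Proposition~\ref{prop:escape} also yields the URS theorem of \cite{BK}. Let
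$\cU$ be a URS of a $C^*$-simple group $\G$, and suppose that some
$\cW_F\cap\cU$ has nonempty interior in $\cU$. As in \cite{BK}, finitely many
conjugates of $\cW_F$ then cover $\cU$, so $\cU\subseteq\cW_E$ for a finite
union $E$ of conjugates of $F$. This contradicts the proposition, applied to
$E$ and $\mu=\delta_H$ with $H\in\cU$. By \eqref{eq:union} and
Lemma~\ref{lem:closed}, the $C^*$-simple subgroups are therefore comeager in
$\cU$.
\end{remark}

\section{Acknowledgements}

Several ideas above come from earlier work. Playing amenable subgroups of $H$
against a free boundary of the ambient group is the strategy of \cite{AK}.
Averaging over an IRS to produce an invariant convex set of measures goes back
to \cite{BDL}. The sets $\cW_F$ and the decomposition \eqref{eq:union} are
taken from \cite{BK}, and similar sets appear in \cite{Boldrini}. Minimal
invariant convex sets are a classical tool of boundary theory \cite{Glasner}.
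Lemma~\ref{lem:key} is an elementary substitute for the fact that, if
$H\in\cW_F$, then $F$ meets every member of the Furstenberg URS of $H$; see
\cite[Theorem~2.16]{LBMB}, \cite[Lemma~3.1]{BK} and
\cite[Lemma~2.6]{Boldrini}.

\end{document}
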